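\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fX}{\mathfrak X}
\newcommand{\FF}{\mathbb F}
\newcommand{\DD}{\mathbb D}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
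\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gr}{\operatorname{Gr}}

\begin{document}

\baselineskip=16pt

\title[Connectedness of Brill--Noether loci]{On the connectedness of Brill--Noether loci of rank $2$ on Petri curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove an analogue in rank $2$ of the Fulton--Lazarsfeld connectedness theorem. On a Petri curve of genus $g\ge2$, the locus of semistable bundles of rank $2$ and degree $d$ with at least $k$ independent sections is connected whenever its expected dimension is at least $2$, and in many cases when it is $1$. For $k\ge3$ and $d\le 2g-2$, the corresponding locus with any fixed determinant is connected as soon as its expected dimension is positive. Nothing is assumed about the actual dimensions. In an explicit range of degrees around $2g-2$, the results hold on every curve.
\end{abstract}

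\maketitle

\section{Introduction}\label{intro}

Consider a smooth connected complex projective curve $X$ of genus $g\ge2$, and write $\widetilde M(2,d)$ for the moduli space of S-equivalence classes of semistable bundles of rank $2$ and degree $d$ on $X$. The {\em Brill--Noether locus}
$$\widetilde B(2,d,k):=\{[E]\in\widetilde M(2,d)\mid h^0(\operatorname{gr}E)\ge k\}$$
is a closed subset, and so is the locus $\widetilde B(2,\Lambda,k)$ obtained by requiring that $\det E$ be a given line bundle $\Lambda$ of degree $d$. Put
$$\chi:=d-2(g-1),\qquad l:=k-\chi,$$
so that $h^0(E)\ge k$ if and only if $h^1(E)\ge l$. The expected dimensions of the two loci are
$$\beta:=4g-3-kl\qquad\mbox{and}\qquad\beta_\Lambda:=3g-3-kl.$$
The condition on $E$ is vacuous unless $k$ and $l$ are positive, and Serre duality interchanges them. There is therefore no loss in supposing that $1\le k\le l$.

For line bundles, Fulton and Lazarsfeld \cite{fl} proved that a Brill--Noether locus of positive expected dimension is connected. Their proof rests on the ampleness of a bundle of homomorphisms on the Jacobian. It does not carry over to rank $2$, where the restrictions of the universal bundle to points of $X$ are no longer numerically flat. Most work in rank $2$ has been concerned with non-emptiness. This has been proved in wide ranges by Teixidor i Bigas \cite{te2,te3}, using degeneration, and studied by Lange, Newstead, Park and Strehl \cite{lnp,lns}, using fundamental classes. For $k\le3$, the loci of stable bundles on a general curve are irreducible when they have positive dimension (see \cite{sun,te1,bgmn}). For larger $k$, even a general curve can carry components whose dimension exceeds $\beta$ \cite{bf,mu,os}, and we know of no general connectedness theorem. A survey of the open questions in the subject is given in \cite{new}.

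Here we prove such a theorem for {\em Petri curves}, that is, curves on which multiplication $H^0(L)\otimes H^0(K\otimes L^{-1})\to H^0(K)$ is injective for all line bundles $L$. The general curve has this property.

\noindent{\bf Theorem \ref{main}.} {\em Let $X$ be a Petri curve and $1\le k\le l$. If $\beta\ge2$, then $\widetilde B(2,d,k)$ is connected. The same is true if $\beta=1$, except possibly when $k=4$, or when $k\ge6$ and $k$, $d$ are both even.}

For fixed determinant we reach the bound of Fulton and Lazarsfeld, and $\Lambda$ need not be general.

\noindent{\bf Theorem \ref{fixed}.} {\em Let $X$ be a Petri curve, $3\le k\le l$, and let $\Lambda$ be any line bundle of degree $d$. Then $\widetilde B(2,\Lambda,k)$ is non-empty if $\beta_\Lambda\ge0$ and connected if $\beta_\Lambda\ge1$.}

When $(k+l)^2<16(g-1)$, the Petri condition is unnecessary (Theorem \ref{any}). In particular, on every curve, $\widetilde B(2,\Lambda,k)$ is connected if $\beta_\Lambda\ge1$ and $l\le3k$. The values with $\beta=1$ excluded from Theorem \ref{main} remain open.

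The proofs show that the virtual structure sheaf of the locus has only constant sections. In section \ref{filt}, we filter this complex by tensor constructions on the cohomology of the universal bundle. This is a coarse version of the decomposition of Lascoux's resolution \cite{las} into linear strands. In section \ref{stack}, we bound the cohomology of the pieces on the stack of all bundles, using Teleman's Borel--Weil--Bott theorem \cite{tel1}. To pass to semistable bundles, one needs an estimate for weights along each unstable stratum. This method is due to Teleman and Woodward \cite{tel2,tw}, and has been applied to derived categories of moduli spaces by Xu and Yau \cite{xy} and Lee and Moon \cite{lm}.

In our situation the individual pieces need not satisfy the weight estimate. The main point, proved in section \ref{weights}, is that on a Petri curve the offending weights cancel: a surviving weight would come from a pair of linear series which cannot exist on such a curve. Section \ref{small} treats $k\le3$ by counting extensions of coherent systems, and the theorems are deduced in section \ref{appl}.

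All stacks are defined over $\mathbb C$, and $K$ is the canonical bundle of $X$. We always suppose that $g\ge2$ and $1\le k\le l$, so that $\chi\le0$. The empty set is regarded as connected.

\section{Preliminaries}\label{prelim}

The two kinds of loci will be treated together. Thus $\fM$ denotes either the stack of all bundles of rank $2$ and degree $d$, or its fibre over the point $\Lambda$ of the variety $\Pic^d(X)$. It is smooth. We write $\fM^{ss}$ for the open substack of semistable bundles and $e$ for the dimension of its moduli space, so that $e=4g-3$ or $3g-3$. We put $\rho:=e-kl$, which is $\beta$ or $\beta_\Lambda$ respectively.

Let $\cE$ be the universal bundle on $X\times\fM$, let $\cE_x$ be its restriction to $\{x\}\times\fM$, and let $\pi$ be the projection to $\fM$. We define
$$\FF:=R\pi_*\cE,\qquad\lambda:=\det\FF,\qquad\omega:=\det R\pi_*(\cE^*\otimes\cE).$$
For a perfect complex $\cF$, we put $\DD\cF:=\cF^\vee\otimes\omega$.

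\begin{definition}\label{stratum}
A closed substack $\fS$ of a smooth stack $\fX$ of finite type is a {\em stratum} if it has the form $[W_1/W_0]$, where
\begin{itemize}
\item $W_0\to W_1$ is a homomorphism of vector bundles on $Z\times B\mathbb T$, with $Z$ a smooth projective variety and $\mathbb T$ a torus;
\item a chosen one-parameter subgroup of $\mathbb T$ acts with weight $1$ on $W_0$ and $W_1$, and with weight $-1$ on the normal bundle $\cN$ of $\fS$ at the points of $Z$.
\end{itemize}
The {\em weights} of a perfect complex at $z\in Z$ are the weights of this subgroup on the cohomology of its derived fibre at $z$.
\end{definition}

The next result is a case of the quantization theorem \cite{tel2,hl}. We recall the argument in order to fix the signs.

\begin{proposition}\label{window}
Let $\fS\subset\fX$ be a stratum of codimension $c$, and let $\cF$ be a perfect complex on $\fX$ whose weights at all points of $Z$ are less than $c$. Then $H^i(\fX,\cF)\cong H^i(\fX\setminus\fS,\cF)$ for all $i$.
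\end{proposition}

\begin{proof}
The local cohomology $R\Gamma_\fS(\fX,\cF)$ has an exhaustive increasing filtration with quotients $R\Gamma(\fS,\cF_j)[-c]$, where
$$\cF_j=\cF|_\fS\otimes\det\cN\otimes\Sym^j\cN,\qquad j\ge0.$$
Near $z\in Z$, the pull-back of $\cF_j$ to $W_1$ is represented by a bounded complex of graded free $\Sym W_1^*$-modules, whose generators have the weights of $\cF_j$ at $z$. The cohomology of $\fS$ is computed from the nerve of $W_1\to\fS$. Its terms are the total spaces of $W_1\oplus W_0^{\oplus p}$, and functions on these have weights $\le0$. By hypothesis, all weights of $\cF_j$ are negative. There are thus no invariants, and $R\Gamma(\fS,\cF_j)=0$.
\end{proof}

For a bundle $E=L_1\oplus L_2$ in $\fM$, we write
$$\delta:=\deg L_1-\deg L_2,\qquad\chi_i:=\chi(L_i),$$
so that $\chi_1=(\chi+\delta)/2$. Weights at $E$ always refer to the action of $\Gm$ with weight $1$ on $L_1$ and $0$ on $L_2$. Thus $\lambda$ has weight $\chi_1$ and $\omega$ has weight $2\delta$.

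For $\delta>0$ with $\delta\equiv d\bmod 2$, the extensions
\begin{equation}\label{ext}
0\to L_1\to E\to L_2\to0
\end{equation}
form the Harder--Narasimhan stratum $\fS_\delta$. Let $\fM^{\le N}$ be the union of $\fM^{ss}$ and the $\fS_\delta$ with $\delta\le N$. Then $\fS_\delta$ is a stratum of $\fM^{\le\delta}$ in the sense of Definition \ref{stratum}. Here $Z$ parametrises the pairs $(L_1,L_2)$, the complex $W_0\to W_1$ computes the cohomology of $L_2^{-1}\otimes L_1$, and the normal space is $H^1(L_1^{-1}\otimes L_2)$. In particular
\begin{equation}\label{codim}
\operatorname{codim}\fS_\delta=g-1+\delta.
\end{equation}
This tends to infinity with $\delta$. Hence, for a perfect complex $\cF$ of bounded amplitude on $\fM$ and a given $i$,
\begin{equation}\label{trunc}
H^i(\fM,\cF)=H^i(\fM^{\le N},\cF)\quad\mbox{for }N\gg0.
\end{equation}

\begin{lemma}\label{basechange}
Let $S$ be a smooth variety, $\cW$ a vector bundle on $S\times\fM$, and $p$ the projection to $S$. If $x\in S$ and $H^j(\fM,\cW_x)=0$, then $R^jp_*\cW$ vanishes near $x$.
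\end{lemma}

\begin{proof}
We first check that the sheaves $R^jp_*\cW$ are coherent. This is true with $\fM^{ss}$ in place of $\fM$, because $\fM^{ss}$ is a quotient stack by a reductive group with projective good quotient. Now apply the computation in the proof of Proposition \ref{window} to $S\times\fS_\delta$. Only finitely many quotients of the filtration have a non-negative weight, and each weight space is coherent over $S\times Z$. So each stratum makes a coherent contribution. As in (\ref{trunc}), only finitely many strata matter in a given degree.

The Koszul complex of $Rp_*\cW$ with respect to local parameters at $x$ computes $R\Gamma(\fM,\cW_x)$. The assertion follows by applying Nakayama's lemma to one parameter at a time.
\end{proof}

We need a form of Serre duality for $\fM^{ss}$. For even degree we pass through the Hecke correspondence \cite{nr}, as is done in \cite{lnp}.

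\begin{lemma}\label{duality}
Let $\cF$ be a perfect complex on $\fM^{\le N}$ on which the scalar automorphisms act trivially. Suppose that, at every $L_1\oplus L_2$ with $0\le\delta\le N$, all weights $w$ of $\cF$ satisfy
\begin{equation}\label{bound}
w>\delta-(g-1).
\end{equation}
Then $H^j(\fM^{ss},\cF)^*\cong H^{e-j}(\fM^{\le N},\DD\cF)$ for all $j$.
\end{lemma}

\begin{proof}
The weights of $\DD\cF$ are $2\delta-w<g-1+\delta$. By (\ref{codim}) and Proposition \ref{window}, $\DD\cF$ has the same cohomology on $\fM^{\le N}$ as on $\fM^{ss}$. If $d$ is odd, $\fM^{ss}$ is a $\Gm$-gerbe over a smooth projective variety of dimension $e$ with canonical bundle $\omega$, and we conclude by Serre duality.

Let $d$ be even and fix $x\in X$. Let $q:\fP^{ss}\to\fM^{ss}$ be the $\mathbb P^1$-bundle of one-dimensional quotients $E_x\to Q$, and put $E'=\ker(E\to Q)$. The open substack $\mathfrak H$ on which $E'$ is stable is a $\Gm$-gerbe over a $\mathbb P^1$-bundle on the moduli space in degree $d-1$. This $\mathbb P^1$-bundle is smooth and projective of dimension $e+1$, with canonical bundle $q^*\omega\otimes\omega_q$.

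The complement of $\mathfrak H$ is the locus where $E'$ contains a line bundle $L_1$ of degree $d/2$. Such an $L_1$ is unique, is saturated in $E$, and determines $Q$. So the complement is the stack of extensions (\ref{ext}) with $\delta=0$. It is a stratum of codimension $g$, with normal space $H^1(L_1^{-1}\otimes L_2(-x))$. On it $\omega$ has weight $0$ and $\omega_q$ has weight $1$.

Interchanging $L_1$ and $L_2$ changes the signs of the weights of $\cF$, so (\ref{bound}) gives $|w|<g-1$ when $\delta=0$. Proposition \ref{window} therefore applies to both $q^*\cF$ and $q^*\DD\cF\otimes\omega_q$, and gives
\begin{align*}
H^j(\mathfrak H,q^*\cF)&=H^j(\fM^{ss},\cF),\\
H^{e+1-j}(\mathfrak H,q^*\DD\cF\otimes\omega_q)&=H^{e-j}(\fM^{ss},\DD\cF).
\end{align*}
The spaces on the left are dual to each other.
\end{proof}

Finally, let $\mathfrak N$ be the stack of $SL_2$-bundles on $X$. Its Picard group is generated by $\lambda$ \cite{ls}. The following is part of the main theorem of \cite{tel1}.

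\begin{theorem}[Teleman]\label{teleman}
Let $c\ge0$, let $x_1,\dots,x_p$ be distinct points of $X$, and let $0\le m_i\le c$ for all $i$. Then
$$H^j\Big(\mathfrak N,\lambda^{-c}\otimes\bigotimes_i\Sym^{m_i}\cE_{x_i}\Big)=0\quad\mbox{for }j>0.$$
\end{theorem}

\section{A filtration of the determinantal complex}\label{filt}

In this section we work with the generic matrix. Let $A$ and $B$ be vector spaces with $\dim A-\dim B=\chi$, and put
$$Y=\Hom(A,B),\qquad G=GL(A)\times GL(B).$$
Let $Y_k\subset Y$ be the variety of maps whose kernel has dimension at least $k$. On $Y$, the symbol $\FF$ denotes the tautological complex $A\to B$ in degrees $0$ and $1$, and $\lambda=\det A\otimes\det B^*$.

The pairs $(\varphi,V)$ with $\varphi(V)=0$ form a smooth subvariety of $Y\times\Gr(k,A)$, whose structure sheaf is resolved by the Koszul complex $\bigwedge^\bullet(V\otimes B^*)$. The derived direct image of this structure sheaf on $Y$ is $\cO_{Y_k}$, and $Y_k$ is Cohen--Macaulay of codimension $kl$ (see \cite[section 6.1]{wey}).

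\begin{definition}\label{term}
For $1\le s\le k$, a {\em term of level $s$} is a complex
$$\lambda^s\otimes\bigotimes_i\Sym^{a_i}\FF^\vee\otimes\bigotimes_i\Sym^{b_i}\FF\,[t],$$
where $a=\sum a_i$, $b=\sum b_i$ and $t$ satisfy
\begin{equation}\label{abt}
a\le s(k-s),\qquad b=a-s\chi,\qquad -k^2\le t\le kl-a.
\end{equation}
\end{definition}

The same formula defines complexes on $\fM$. There are only finitely many of them, and scalar automorphisms act on them with weight $s\chi+b-a=0$.

\begin{proposition}\label{filtration}
Suppose that $\dim A>2kl$, and let $\cC$ be the cone of $\cO_Y\to\cO_{Y_k}$. In the $G$-equivariant derived category there is an exact triangle
$$\cC_1\to\cC\to\cC_2\to\cC_1[1],$$
where $\cC_1$ is an iterated extension of terms of level $1$, and $\cC_2$ is an iterated extension of terms of level at least $2$.
\end{proposition}

\begin{proof}
Let $Z_j$ be the smooth variety of maps $\varphi\in Y$ together with a flag $V_1\subset\dots\subset V_j\subset\ker\varphi$, where $\dim V_i=i$, and put $\ell_i=V_i/V_{i-1}$. Then $Z_0=Y$, and $\cO_{Y_k}$ is the derived direct image of $\cO_{Z_k}$. We compute this image one step at a time, along the maps $f_j:Z_j\to Z_{j-1}$.

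On $Z_{j-1}$, let $\FF'$ be the complex $A/V_{j-1}\to B$, and put $r=j-1-\chi$. The variety $Z_j$ is the zero locus of a regular section of $\ell_j^{-1}\otimes B$ on the bundle of lines in $A/V_{j-1}$. Twist its Koszul resolution by $\ell_j^{-m}$ and push forward. Only the zeroth and the top direct images occur, and they give a triangle
\begin{equation}\label{step}
\Sym^m\FF'^\vee\to Rf_{j*}\ell_j^{-m}\to\det\FF'\otimes\Sym^{r-m}\FF'\,[r+1].
\end{equation}
Negative symmetric powers are understood to be zero.

Now $\FF'$ is the cone of $V_{j-1}\to\FF$. Hence $\Sym^n\FF'$ is an iterated extension of the complexes $\Sym^{n-u}\FF\otimes\bigwedge^uV_{j-1}[u]$, and dually for $\Sym^n\FF'^\vee$. Filtering the exterior powers by products of the $\ell_i$, we find that the first and third members of (\ref{step}) are iterated extensions of
$$\Sym^{m-|I|}\FF^\vee\otimes\bigotimes_{i\in I}\ell_i^{-1}\,[-|I|]$$
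and
$$\lambda\otimes\Sym^{|I|-m-\chi}\FF\otimes\bigotimes_{i\in I}\ell_i^{-1}\,[2j-1-\chi-|I|]$$
respectively, where $I$ runs over the subsets of $\{1,\dots,j-1\}$.

Apply this for $j=k,\dots,1$, using the projection formula. The resulting pieces of $\cO_{Y_k}$ are indexed by the set $S$ of steps at which the third member of (\ref{step}) is taken, together with subsets $I_j\subset\{1,\dots,j-1\}$. Draw an arrow from $j$ to $i$ whenever $i\in I_j$. Let $e_j$ be the number of arrows leaving $j$ and $m_j$ the number entering $j$. With $s=|S|$, the corresponding piece is
$$\lambda^s\otimes\bigotimes_{j\notin S}\Sym^{m_j-e_j}\FF^\vee\otimes\bigotimes_{j\in S}\Sym^{e_j-m_j-\chi}\FF\,[t],$$
where
$$t=\sum_{j\in S}(2j-1-\chi)-\sum_{j=1}^ke_j.$$

The number $a=\sum_{j\notin S}(m_j-e_j)$ is the number of arrows from $S$ to its complement, less the number in the opposite direction. So $a\le s(k-s)$ and $a\le\sum e_j$. It follows that
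$$-k^2\le t\le\sum_{j=1}^k(2j-1-\chi)-a=kl-a.$$
Also $b=a-s\chi$, since $\sum m_j=\sum e_j$. Thus each piece with $S\ne\emptyset$ is a term of level $s$. If $S=\emptyset$, descending induction on $j$ shows that the piece is zero unless there are no arrows. The remaining piece is $\cO_Y$. It comes first in the filtration, with its natural map to $\cO_{Y_k}$. So $\cC$ is an iterated extension of terms.

It remains to put the terms in the required order. For this it is enough that $\Hom_G(T,T'[1])=0$ whenever $T$ has level $1$ and $T'$ has level $s'\ge2$. Since $Y$ is affine and $G$ is reductive, this group is computed by the invariant sections of the complex $T^\vee\otimes T'$. The centre of $GL(A)$ acts on $\cO(Y)=\Sym(A\otimes B^*)$ with weights $\ge0$. It acts on the generators of $T^\vee\otimes T'$ with weights at least
$$(s'-1)\dim A-(l-1)-s'(k-s')>0.$$
So there are no non-zero invariant sections.
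\end{proof}

\section{Cohomology on the stack of all bundles}\label{stack}

We now return to $\fM$. No condition on $X$ is needed in this section.

\begin{proposition}\label{vanishing}
Let $T$ be a term of level $s$ on $\fM$. Then
\begin{enumerate}
\item $H^i(\fM,T)=0$ for all $i$;
\item $H^i(\fM,\DD T)=0$ for $i>kl$.
\end{enumerate}
\end{proposition}

We first treat tensor products of evaluation bundles. A line bundle which is a product of $\lambda^u$, $\omega^v$ and powers of the $\det\cE_x$ will be said to have {\em Hecke degree} $-u-4v$. The proof of the lemma uses the reflection argument of Demazure \cite{dem}.

\begin{lemma}\label{hecke}
Suppose that the determinant is fixed. Let $\cL$ have Hecke degree $c$, let $x_1,\dots,x_p$ be distinct points, and let $m_i\ge0$. Then
$$H^j\Big(\fM,\cL\otimes\bigotimes_i\Sym^{m_i}\cE_{x_i}\Big)=0$$
if either $c<0$ or $j>\sum_i\lfloor m_i/2\rfloor$.
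\end{lemma}

\begin{proof}
Adding a point with $m_i=0$, we can suppose that $p\ge1$. Let $\fP\to\fM$ be the stack of bundles with one-dimensional quotients $E_{x_i}\to Q_i$ for $1\le i\le p$. The group in question is the cohomology of the line bundle $\cL\otimes\bigotimes Q_i^{m_i}$ on $\fP$.

For each $i$, $\fP$ has two structures of $\mathbb P^1$-bundle. The first, $q_i$, forgets $Q_i$. The second, $q_i'$, replaces $E$ by $\ker(E\to Q_i)$ and keeps the other quotients. Write $(u_i,v_i)$ for the degrees of a line bundle on the fibres of $q_i$ and $q'_i$. These are as follows:
$$\begin{array}{c|cccccc}
&\lambda&\omega&\det\cE_x&Q_i&\omega_{q_i}&\omega_{q_i'}\\ \hline
u_i&0&0&0&1&-2&2\\
v_i&-1&-4&0&-1&2&-2
\end{array}$$
The last three bundles have degree zero on the fibres belonging to the other points. Our line bundle has $(u_i,v_i)=(m_i,c-m_i)$.

Suppose that a line bundle $\cL'$ has degree $u<0$ on the fibres of a $\mathbb P^1$-bundle $q$. If $u=-1$, it has no cohomology. If $u\le-2$, relative duality gives
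\begin{equation}\label{reflect}
H^j(\cL')\cong H^{j-1}(\cL'\otimes\omega_q^{u+1}).
\end{equation}
For $q=q_i$ or $q_i'$, this operation preserves the equality $u_i+v_i=c$. If $c<0$, one of $u_1$, $v_1$ is always negative, so all cohomology vanishes by induction on $j$.

Let $c\ge0$. Each use of (\ref{reflect}) at $x_i$ lowers $\max\{u_i,v_i\}$ by at least $2$. This maximum is never negative, and it starts at $m_i$ if any reflection at $x_i$ is needed. So, after at most $\sum\lfloor m_i/2\rfloor$ steps, either the cohomology vanishes or all $u_i$ and $v_i$ are non-negative.

In the latter case we must show that there is no higher cohomology. Using $q_1'$ in place of $q_1$ if $d$ is odd, and then twisting by a line bundle on $X$, we can suppose that $\Lambda=\cO$. Pull back along the $\Gm$-torsor $\mathfrak N\to\fM$; this is injective on cohomology. The line bundle becomes $\lambda^{-c}\otimes\bigotimes Q_i^{u_i}$ with $0\le u_i\le c$, and Theorem \ref{teleman} applies.
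\end{proof}

\begin{proof}[Proof of Proposition \ref{vanishing}]
Symmetric powers are direct summands of tensor powers, so we can replace $T$ by $\lambda^s\otimes(\FF^\vee)^{\otimes a}\otimes\FF^{\otimes b}[t]$. Put $n=a+b$. We have $\FF^\vee=R\pi_*(\cE^*\otimes K)[1]$, so the K\"unneth formula gives
$$H^i(\fM,\DD T)=H^{i+b-t}(X^n\times\fM,\cW),$$
where
$$\cW=\lambda^{-s}\otimes\omega\otimes\big(\cE^{\boxtimes a}\boxtimes(\cE^*\otimes K)^{\boxtimes b}\big).$$
Let $x\in X^n$ have $p$ distinct coordinates, with multiplicities $n_1,\dots,n_p$. We claim that
\begin{equation}\label{fibre}
H^j(\fM,\cW_x)=0\quad\mbox{for }j>n-p.
\end{equation}

For fixed determinant, $\cW_x$ is a direct sum of bundles as in Lemma \ref{hecke}, with $m_i\le n_i$. Since $\lfloor n_i/2\rfloor\le n_i-1$, the claim follows. For varying determinant, let $\fM_\Lambda$ be a fibre of the determinant map and $J$ the Jacobian, with polarisation $\theta$. Tensoring by a Poincar\'e bundle defines a finite \'etale cover $\fM_\Lambda\times J\to\fM$. The pull-back of $\cW_x$ is the exterior product of $\cW_x|_{\fM_\Lambda}$ with a line bundle of class $2s\theta$. This line bundle has no higher cohomology, so (\ref{fibre}) holds again.

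By Lemma \ref{basechange}, the $j$-th direct image of $\cW$ on $X^n$ is supported in dimension at most $n-j$. By the Leray spectral sequence, $\cW$ has no cohomology in degrees greater than $n$. So $H^i(\fM,\DD T)=0$ for $i>a+t$, and (2) follows from (\ref{abt}).

For (1), express the cohomology of $T$ in the same way. The line bundle which now occurs has Hecke degree $-s<0$. By Lemma \ref{hecke}, the cohomology vanishes on each fibre $\{x\}\times\fM$, so all the direct images are zero.
\end{proof}

\section{Weights on Petri curves}\label{weights}

Using (\ref{trunc}), choose $N$ so large that
\begin{equation}\label{choice}
H^i(\fM^{\le N},T)=H^i(\fM,T),\qquad H^i(\fM^{\le N},\DD T)=H^i(\fM,\DD T)
\end{equation}
for all terms $T$ and all $i\le e+1$. Then choose an effective divisor $\Delta$ on $X$ such that $H^1(E(\Delta))=0$ and $h^0(E(\Delta))>2kl$ for all $E$ in $\fM^{\le N}$. The maps
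$$H^0(E(\Delta))\to H^0(E(\Delta)|_\Delta)$$
define a morphism $\fM^{\le N}\to[Y/G]$, under which $\FF$ pulls back to $\FF$.

Let $\cR$ be the derived pull-back of $\cO_{Y_k}$. It is a perfect complex in degrees $\le0$, supported on the closed substack $\fB$ where $h^0(E)\ge k$, and $\mathcal H^0(\cR)=\cO_\fB$. We keep the names $\cC$, $\cC_1$, $\cC_2$ for the pull-backs of the complexes of Proposition \ref{filtration}.

\begin{theorem}\label{lefschetz}
Suppose that $\rho\ge0$ and that one of the following holds:
\begin{itemize}
\item[{\rm(a)}] $X$ is a Petri curve, $k+l\le g+2$ and $kl\le4g-4$, the last inequality being strict if $k$ and $l$ are both even;
\item[{\rm(b)}] $(k+l)^2<16(g-1)$.
\end{itemize}
Then $H^j(\fM^{ss},\cO)\to H^j(\fM^{ss},\cR)$ is bijective for $0\le j<\rho$ and injective for $j=\rho$.
\end{theorem}

The proof depends on two lemmas about weights. Fix $E=L_1\oplus L_2$ with $0\le\delta\le N$, and put
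$$m:=k-\chi_1=\frac{k+l-\delta}2.$$
The weights of $\FF$ at $E$ lie in $\{0,1\}$. By (\ref{abt}), the weights $w$ of a term of level $s$ therefore satisfy
\begin{equation}\label{termwt}
-s(m-s)\le w\le s(\chi_1+l-s).
\end{equation}
For $\cR$ itself, we need only those values of $s$ for which $L_1$ and $L_2$ have enough sections.

\begin{lemma}\label{actual}
If $w$ is a weight of $\cR$ at $E$, then there are integers $k_1$, $k_2$ with
$$k_1+k_2=k,\qquad0\le k_i\le h^0(L_i),\qquad w\ge-k_2(m-k_2).$$
\end{lemma}

\begin{proof}
Put $A_i=H^0(L_i(\Delta))$ and $B_i=H^0(L_i(\Delta)|_\Delta)$, and let $A=A_1\oplus A_2$, $B=B_1\oplus B_2$. By base change, the derived fibre of $\cR$ at $E$ is $R\Gamma(\Gr(k,A),\cF)$, where $\cF=\bigwedge^\bullet(V\otimes B^*)$ is the Koszul complex.

The fixed points of $\Gm$ on $\Gr(k,A)$ are the subspaces $V_1\oplus V_2$ with $V_i\subset A_i$; write $k_i=\dim V_i$. At such a point the fibre of $\cF$ is acyclic unless $V_i\subset H^0(L_i)$ for both $i$. In any case its weights are at least $-k_2\dim B_1$.

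The subspaces $V$ with $\dim(V\cap A_2)=k_2$ form a vector bundle over $\Gr(k_1,A_1)\times\Gr(k_2,A_2)$. Its fibre $\Hom(V_1,A_2/V_2)$ has weight $-1$, and its normal space $\Hom(V_2,A_1/V_1)$ has weight $1$. Taken in order of decreasing $k_2$, these cells are thus successive strata of $[\Gr(k,A)/\Gm]$ for the inverse one-parameter subgroup, and they exhaust it.

Apply Proposition \ref{window} to the twist of $\cF$ by the character of weight $-w$. We find that $w$ cannot occur in $R\Gamma(\Gr(k,A),\cF)$ if
$$w+k_2\dim B_1<k_2(\dim A_1-k_1)$$
for all $(k_1,k_2)$ with $k_i\le h^0(L_i)$. As $\dim A_1-\dim B_1=\chi_1$, this inequality says that $w<-k_2(m-k_2)$.
\end{proof}

\begin{lemma}\label{petri}
Under either hypothesis of Theorem \ref{lefschetz}, we have $k+l\le g+2$, and the weights of $\cC_2$ at $E$ satisfy {\em(\ref{bound})}.
\end{lemma}

\begin{proof}
Put
$$\phi(s):=s(m-s)+\delta-(g-1).$$
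A weight $w\ge-s(m-s)$ satisfies (\ref{bound}) if $\phi(s)<0$. We have
\begin{equation}\label{phi}
\phi(2)=k+l-g-3,\qquad\phi(s)-\phi(2)=(s-2)(m-s-2).
\end{equation}
In case (b), for every $s\ge2$,
$$\phi(s)=s\Big(\frac{k+l}2-s\Big)-\frac{(s-2)\delta}2-(g-1)\le\frac{(k+l)^2}{16}-(g-1)<0.$$
Both assertions follow from (\ref{termwt}) and (\ref{phi}).

Now assume (a), so that $\phi(2)<0$. If $m\le5$, then (\ref{phi}) gives $\phi(s)<0$ for all $s\ge2$, and we can use (\ref{termwt}) again.

Suppose that $m\ge6$. Then (\ref{phi}) shows that $\phi(s)<0$ whenever $s\le2$ or $m-s\le2$. Every weight of $\cC_2$ is a weight of $\cO$, of $\cC_1$ or of $\cR$. The weights of $\cO$ and $\cC_1$ satisfy (\ref{bound}), since $\phi(0)<0$ and $\phi(1)<0$. By Lemma \ref{actual}, it remains to show that $\phi(k_2)<0$ whenever $k_1+k_2=k$ and $0\le k_i\le h^0(L_i)$.

Suppose on the contrary that $\phi(k_2)\ge0$. Put $l_i=k_i-\chi_i$, so that $l_1=m-k_2$ and $l_1+l_2=l$. By the previous paragraph, $k_2\ge3$ and $l_1\ge3$. Also $l_2>0$, because $\chi_2\le0$. Since $h^1(L_i)\ge l_i$, the Petri condition gives
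\begin{equation}\label{bn}
k_1l_1\le g,\qquad k_2l_2\le g.
\end{equation}
Write $x=k_1-k_2$ and $y=l_2-l_1$. Then $x+y=\delta\ge0$, and our supposition reads
\begin{equation}\label{bad}
k_2l_1+x+y\ge g-1.
\end{equation}
Subtracting (\ref{bad}) from the inequalities (\ref{bn}), we obtain
$$x(l_1-1)\le y+1,\qquad y(k_2-1)\le x+1.$$
If $y<0$, then $x>0$ and the first of these fails. Likewise $x<0$ is impossible. So $x,y\ge0$, $2x\le y+1$ and $2y\le x+1$. This leaves two possibilities.
\begin{itemize}
\item $x=y=0$. Then $k=2k_2$ and $l=2l_1$ are even, and (\ref{bad}) gives $kl\ge4g-4$.
\item $x=y=1$. Then $k_2=l_1=3$, so $k=l=7$, and (\ref{bad}) gives $g\le12$. Hence $kl>4g-4$.
\end{itemize}
Both contradict (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{lefschetz}]
It is enough to show that $\cC_1$ and $\cC_2$ have no cohomology on $\fM^{ss}$ in degrees $j$ with $-1\le j<\rho$.

Let $T$ be a term of level $1$. We have $k+l\le g+2\le2g$. So, for $\delta>0$, (\ref{termwt}) bounds the weights of $T$ above by
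$$\frac{k+l+\delta}2-1<g-1+\delta.$$
By Proposition \ref{window}, (\ref{choice}) and Proposition \ref{vanishing}(1), $H^j(\fM^{ss},T)=0$ for $j\le e+1$. This deals with $\cC_1$.

By Lemmas \ref{petri} and \ref{duality},
$$H^j(\fM^{ss},\cC_2)^*\cong H^{e-j}(\fM^{\le N},\DD\cC_2).$$
For $-1\le j<\rho$, we have $kl<e-j\le e+1$. The right hand side then vanishes by (\ref{choice}) and Proposition \ref{vanishing}(2).
\end{proof}

\begin{corollary}\label{conn}
Under the hypotheses of Theorem \ref{lefschetz}, $\fB\cap\fM^{ss}$ is non-empty. If $\rho\ge1$, it is connected.
\end{corollary}

\begin{proof}
The space $H^0(\fM^{ss},\cO)=\mathbb C$ injects into $H^0(\fM^{ss},\cR)$, so the support of $\cR$ meets $\fM^{ss}$.

Suppose that $\fB\cap\fM^{ss}$ is the disjoint union of non-empty closed substacks $\fB_1$ and $\fB_2$. Put $U_1=\fM^{ss}\setminus\fB_2$ and $U_2=\fM^{ss}\setminus\fB_1$. Since $\cR$ vanishes on $U_1\cap U_2$,
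$$H^0(\fM^{ss},\cR)=H^0(U_1,\cR)\oplus H^0(U_2,\cR).$$
The image of $1$ in the $i$-th summand is non-zero, because it maps to $1\in H^0(\cO_{\fB_i})$. So $H^0(\fM^{ss},\cR)$ has dimension at least $2$. When $\rho\ge1$, this contradicts Theorem \ref{lefschetz}.
\end{proof}

\section{The cases $k=1$, $k=2$ and $k=3$}\label{small}

For these values of $k$, the inequality $k+l\le g+2$ can fail, but a direct argument is available. For stable bundles the result is known (see \cite{sun,te1,bgmn}). We give the count, following \cite{bgmn,bbn}, in a form which includes the strictly semistable bundles.

\begin{proposition}\label{k3}
Let $X$ be a Petri curve, $k\le3$ and $\beta\ge1$. Then $\widetilde B(2,d,k)$ is irreducible or empty.
\end{proposition}

\begin{proof}
Let $\mathfrak G$ be the stack of pairs $(E,V)$, where $E$ is semistable of rank $2$ and degree $d$, and $V\subset H^0(E)$ has dimension $k$. It maps onto $\widetilde B(2,d,k)$. It is the zero locus of a section of a vector bundle on a Grassmann bundle over $\fM^{ss}$, and so each component has dimension at least $4g-4-kl=\beta-1$.

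Call $(E,V)$ {\em special} if $E$ has a line subbundle $L_1$ of positive degree such that $V_1=V\cap H^0(L_1)$ has dimension $k_1\ge\min\{k,2\}$. We then have an extension of coherent systems
$$0\to(L_1,V_1)\to(E,V)\to(L_2,V_2)\to0.$$
Here $k_2=\dim V_2\le1$, and the degrees $d_i$ of the $L_i$ satisfy $d_1\le d_2$.

On a Petri curve, the pairs $(L_i,V_i)$ exist only if
$$\beta_i:=g-k_i(k_i-d_i+g-1)\ge0,$$
and then form a variety of dimension $\beta_i$ \cite{acgh}. Put
$$C_{ij}=(k_i-1)(d_j-g+1)+d_i-k_ik_j,$$
so that $\beta=\beta_1+\beta_2+C_{12}+C_{21}-1$. Since $V_2\otimes\cO\to L_2$ is injective, \cite[Proposition 3.2]{bgmn} gives
$$\dim\operatorname{Ext}^1((L_2,V_2),(L_1,V_1))-\dim\Hom((L_2,V_2),(L_1,V_1))=C_{21}.$$
The stack of these extensions therefore has dimension
$$(\beta_1-1)+(\beta_2-1)+C_{21}=\beta-1-C_{12}.$$
In each case $C_{12}$ is positive:
\begin{itemize}
\item if $k_1=1$, then $k_2=0$ and $C_{12}=d_1$;
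\item if $k_1=2$, then $d\ge2d_1\ge g+2$ and $C_{12}=d-g+1-2k_2\ge1$;
\item if $k_1=3$, then $3d_1\ge2g+6$ and $C_{12}=d_1+2d_2-2g+2\ge8$.
\end{itemize}
So the non-special pairs are dense in $\mathfrak G$.

For $k=1$, the non-special pairs are extensions of a line bundle by $\cO$. For $k=2$, they are dual to subsheaves of colength $d$ in $\cO^2$. Both families are irreducible. For $k=3$, the image $E'$ of $V\otimes\cO\to E$ has rank $2$ and $H^0(E'^*)=0$. By \cite[Theorem 3.1]{bbn}, on a Petri curve the pairs with these two properties form an irreducible variety when $\beta>0$. Since semistability is an open condition, $\mathfrak G$ is irreducible or empty.
\end{proof}

\section{Applications to Brill--Noether loci}\label{appl}

The image of $\fB\cap\fM^{ss}$ in the moduli space is $\widetilde B(2,d,k)$ or $\widetilde B(2,\Lambda,k)$, according to the choice of $\fM$. It only remains to check the numerical hypotheses of Theorem \ref{lefschetz}.

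\begin{theorem}\label{main}
Let $X$ be a Petri curve and $1\le k\le l$. If $\beta\ge2$, then $\widetilde B(2,d,k)$ is connected. The same is true if $\beta=1$, except possibly when $k=4$, or when $k\ge6$ and $k$, $d$ are both even.
\end{theorem}

\begin{proof}
By Proposition \ref{k3}, we can suppose that $k\ge4$. We have
$$4(k+l)=kl+16-(k-4)(l-4)=4(g+3)-(\beta-1)-(k-4)(l-4).$$
Either $\beta\ge2$ or $k\ge5$, so $k+l\le g+2$. Moreover $kl\le4g-4$, with equality only if $\beta=1$. In that case $k$ and $l$ are not both even, because $l\equiv k+d\bmod2$. So (a) holds and Corollary \ref{conn} applies.
\end{proof}

\begin{theorem}\label{fixed}
Let $X$ be a Petri curve, $3\le k\le l$, and let $\Lambda$ be any line bundle of degree $d$. Then $\widetilde B(2,\Lambda,k)$ is non-empty if $\beta_\Lambda\ge0$ and connected if $\beta_\Lambda\ge1$.
\end{theorem}

\begin{proof}
Here $kl\le3g-3<4g-4$. From $(k-3)(l-3)\ge0$, we get
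$$3(k+l)\le kl+9\le3(g+2).$$
So (a) holds, and we apply Corollary \ref{conn} with fixed determinant.
\end{proof}

\begin{theorem}\label{any}
Let $X$ be any curve of genus $g\ge2$, and suppose that $(k+l)^2<16(g-1)$. Then
\begin{enumerate}
\item $\widetilde B(2,d,k)$ is non-empty and connected;
\item $\widetilde B(2,\Lambda,k)$ is non-empty if $\beta_\Lambda\ge0$ and connected if $\beta_\Lambda\ge1$.
\end{enumerate}
The hypothesis holds if $d=2g-2$ and $\beta\ge2$, and also if $l\le3k$ and $\beta_\Lambda\ge1$.
\end{theorem}

\begin{proof}
We have $4kl\le(k+l)^2<16(g-1)$, so $\beta\ge2$. Both parts now follow from Corollary \ref{conn} in case (b). For the last sentence, note that $(k+l)^2=4kl$ if $k=l$, and that $3(k+l)^2\le16kl$ if $k\le l\le3k$.
\end{proof}

When the locus has the expected dimension, Theorem \ref{lefschetz} also controls the higher cohomology of its structure sheaf.

\begin{corollary}\label{hodge}
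In the situation of Theorem \ref{fixed}, suppose that $d$ is odd and that the determinantal scheme $\widetilde B=\widetilde B(2,\Lambda,k)$ has dimension $\beta_\Lambda$. Then $H^j(\widetilde B,\cO_{\widetilde B})=0$ for $0<j<\beta_\Lambda$.
\end{corollary}

\begin{proof}
The variety $Y_k$ is Cohen--Macaulay, and its inverse image in $\fM^{ss}$ has the same codimension. Hence $\cR=\cO_\fB$ on $\fM^{ss}$. The moduli space is a Fano manifold, so $H^j(\fM^{ss},\cO)=0$ for $j>0$, and Theorem \ref{lefschetz} gives the result.
\end{proof}

\begin{remark}\label{sharp}
The bound $k+l\le g+2$ in Theorem \ref{lefschetz} cannot be raised, and non-emptiness in Theorem \ref{fixed} fails for $k=2$. Take a Petri curve of genus $g\ge5$ and a line bundle $\Lambda$ of degree $g-1$ with $h^0(\Lambda)=0$. For $k=2$, we have $k+l=g+3$ and $\beta_\Lambda=g-5$. Two independent sections of a bundle with determinant $\Lambda$ must lie in a line subbundle. This has degree at least $(g+2)/2$ and so destabilises the bundle. Thus $\widetilde B(2,\Lambda,2)=\emptyset$.
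\end{remark}

\begin{remark}\label{open}
In the cases with $\beta=1$ omitted from Theorem \ref{main}, the inequality $\phi<0$ needed in Lemma \ref{petri} becomes an equality, and our argument does not decide whether the locus is connected. Nor do we know whether the Petri condition can be removed outside the range of Theorem \ref{any}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{acgh} E. Arbarello, M. Cornalba, P. A. Griffiths and J. Harris, {\em Geometry of Algebraic Curves, Vol.~I}, Springer, New York, 1985.

\bibitem{bf} A. Bertram and B. Feinberg, On stable rank two bundles with canonical determinant and many sections, in {\em Algebraic Geometry (Catania, 1993/Barcelona, 1994)}, Lecture Notes in Pure and Appl. Math. 200, Dekker, New York, 1998, 259--269.

\bibitem{bbn} U. N. Bhosle, L. Brambila-Paz and P. E. Newstead, On coherent systems of type $(n,d,n+1)$ on Petri curves, {\em Manuscripta Math.} {\bf126} (2008), 409--441.

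\bibitem{bgmn} S. B. Bradlow, O. Garc\'{\i}a-Prada, V. Mu\~noz and P. E. Newstead, Coherent systems and Brill--Noether theory, {\em Internat. J. Math.} {\bf14} (2003), 683--733.

\bibitem{dem} M. Demazure, A very simple proof of Bott's theorem, {\em Invent. Math.} {\bf33} (1976), 271--272.

\bibitem{fl} W. Fulton and R. Lazarsfeld, On the connectedness of degeneracy loci and special divisors, {\em Acta Math.} {\bf146} (1981), 271--283.

\bibitem{hl} D. Halpern-Leistner, The derived category of a GIT quotient, {\em J. Amer. Math. Soc.} {\bf28} (2015), 871--912.

\bibitem{lnp} H. Lange, P. E. Newstead and S. S. Park, Non-emptiness of Brill--Noether loci in $M(2,K)$, arXiv:1311.5007.

\bibitem{lns} H. Lange, P. E. Newstead and V. Strehl, Non-emptiness of Brill--Noether loci in $M(2,L)$, arXiv:1312.1844.

\bibitem{las} A. Lascoux, Syzygies des vari\'et\'es d\'eterminantales, {\em Adv. Math.} {\bf30} (1978), 202--237.

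\bibitem{ls} Y. Laszlo and C. Sorger, The line bundles on the moduli of parabolic $G$-bundles over curves and their sections, {\em Ann. Sci. \'Ecole Norm. Sup.} {\bf30} (1997), 499--525.

\bibitem{lm} K.-S. Lee and H.-B. Moon, Derived categories of symmetric products and moduli spaces of vector bundles on a curve, arXiv:2309.15412.

\bibitem{mu} S. Mukai, Non-abelian Brill--Noether theory and Fano 3-folds, arXiv:alg-geom/9704015.

\bibitem{nr} M. S. Narasimhan and S. Ramanan, Geometry of Hecke cycles I, in {\em C. P. Ramanujam -- A Tribute}, Springer, Berlin, 1978, 291--345.

\bibitem{new} P. E. Newstead, Higher rank Brill--Noether theory and coherent systems: open questions, {\em Proyecciones} {\bf41} (2022), 449--480.

\bibitem{os} B. Osserman, Brill--Noether loci with fixed determinant in rank 2, {\em Internat. J. Math.} {\bf24} (2013), 1350099.

\bibitem{sun} N. Sundaram, Special divisors and vector bundles, {\em T\^ohoku Math. J.} {\bf39} (1987), 175--213.

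\bibitem{te1} M. Teixidor i Bigas, Brill--Noether theory for vector bundles of rank 2, {\em T\^ohoku Math. J.} {\bf43} (1991), 123--126.

\bibitem{te2} M. Teixidor i Bigas, Existence of vector bundles of rank two with sections, {\em Adv. Geom.} {\bf5} (2005), 37--47.

\bibitem{te3} M. Teixidor i Bigas, Existence of vector bundles of rank two with fixed determinant and sections, {\em Proc. Japan Acad. Ser. A} {\bf86} (2010), 113--118.

\bibitem{tel1} C. Teleman, Borel--Weil--Bott theory on the moduli stack of $G$-bundles over a curve, {\em Invent. Math.} {\bf134} (1998), 1--57.

\bibitem{tel2} C. Teleman, The quantization conjecture revisited, {\em Ann. of Math.} {\bf152} (2000), 1--43.

\bibitem{tw} C. Teleman and C. T. Woodward, The index formula for the moduli of $G$-bundles on a curve, {\em Ann. of Math.} {\bf170} (2009), 495--527.

\bibitem{wey} J. Weyman, {\em Cohomology of Vector Bundles and Syzygies}, Cambridge Tracts in Math. 149, Cambridge University Press, 2003.

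\bibitem{xy} K. Xu and S.-T. Yau, Semiorthogonal decomposition of $\mathrm D^b(\mathrm{Bun}_2^L)$, arXiv:2108.13353.

\end{thebibliography}

\end{document}
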